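\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\conv}{conv}

\title[Polynomial dimension and cube trees]{Posets with cover graph of bounded treewidth and no large cube tree minor have polynomial dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joret, Micek, Pilipczuk, and Walczak proved that the dimension of a poset whose cover graph has bounded treewidth is bounded by a function of the order $s$ of its largest standard example. We determine when this function can be a polynomial. There are graphs $G_1,G_2,\dots$, which we call cube trees, such that a minor-closed class of bounded treewidth admits a polynomial bound if and only if it omits one of them. Excluding $G_n$ gives the bound $(s+1)^{O(n)}$, and the exponent must grow linearly with $n$. In particular, there is a polynomial bound for treewidth $3$ and none for treewidth $4$.
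\end{abstract}

\maketitle

\section{Introduction}

A poset that contains the standard example $S_k$ has dimension at least $k$, and much recent work asks which cover graphs allow a converse. For the thinnest cover graphs the dimension is simply bounded. This was shown for trees by Trotter and Moore \cite{TM}, for pathwidth $2$ by Bir\'o, Keller, and Young \cite{BKY}, and for treewidth $2$ by Joret et al.\ \cite{JMTWW}. Kelly's examples \cite{Kelly} have treewidth $3$ and unbounded dimension, but they owe their dimension to large standard examples.

Let $\se(P)$ be the largest $k\geq2$ such that $P$ contains $S_k$, or $1$ if there is no such $k$. We call a class $\mathcal C$ of graphs \emph{dim-bounded} if there is a function $f$ with $\dim(P)\leq f(\se(P))$ for all posets $P$ with cover graph in $\mathcal C$. It is \emph{polynomially dim-bounded} if $f$ can be a polynomial.

\begin{theorem}[Joret, Micek, Pilipczuk, and Walczak \cite{JMPW}]\label{T:JMPW}
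Every class of bounded treewidth is dim-bounded. Furthermore, the posets with cover graphs in a minor-closed class have bounded dimension if and only if the class omits the cover graph of one of Kelly's examples.
\end{theorem}

The proof of Theorem~\ref{T:JMPW} does not give a polynomial bound, and to our knowledge none has been published even for treewidth $3$. There are good reasons to look for one. Blake, Hodor, Micek, Seweryn, and Trotter proved that $\dim(P)=O(\se(P)^8)$ when the cover graph is planar \cite{PD1}, and they obtained a linear bound when the diagram is planar \cite{PD2}. In the parallel theory for graph coloring, Bonamy and Pilipczuk \cite{BP} showed that every class of bounded cliquewidth is polynomially $\chi$-bounded.

In this paper we decide the question for every minor-closed class of bounded treewidth. As in the second half of Theorem~\ref{T:JMPW}, a single sequence of graphs is responsible. These are the cube trees $G_n$ defined in the next section.

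\begin{theorem}\label{T:char}
A minor-closed class of bounded treewidth is polynomially dim-bounded if and only if it omits some cube tree $G_n$.
\end{theorem}

The two directions have the following quantitative forms.

\begin{theorem}\label{T:upper}
For every $t$ there is a constant $c$ such that, for all $n\geq1$, if the cover graph of $P$ has treewidth at most $t$ and no $G_n$-minor, then
\[\dim(P)\leq(\se(P)+1)^{cn}.\]
\end{theorem}

\begin{theorem}\label{T:lower}
\leavevmode
\begin{enumerate}
\item For every $n$, there is a poset $P$ with cover graph $G_n$ such that $\se(P)\leq n+3$ and $\dim(P)\geq(3/2)^n$.
\item For all $n\geq5$ and $s\geq3$, there is a poset $P$ whose cover graph has treewidth at most $4$ and no $G_n$-minor such that $\se(P)\leq s$ and $\dim(P)\geq2^{4-n}\binom{s-3}{n-4}$.
\end{enumerate}
\end{theorem}

Thus for each fixed $t\geq4$, the best exponent in Theorem~\ref{T:upper} is $\Theta(n)$. Every cube tree has treewidth at most $4$, and $G_3$ has a $K_5$-minor, so we also locate the threshold.

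\begin{corollary}
The class of graphs of treewidth at most $t$ is polynomially dim-bounded if and only if $t\leq3$.
\end{corollary}

Our construction of minors resembles the proof in \cite[Section 5]{BKY} that $S_5$ forces a $K_4$-minor. There, the chains witnessing a small standard example are assembled into a cycle, incomparabilities keep those chains disjoint, and further points lying below and above the example attach to the cycle to complete the minor. We show that a similar construction can be nested inside itself, and that nesting it produces cube trees. To bound the dimension when deep nesting is absent, we color along Colcombet's factorization \cite{Col} one level at a time, a method taken from \cite{BP,JMPW}. Setting aside the parts on which a parameter has dropped is familiar from work on substitution \cite{CPST}. The lower bounds adapt the repeated substitution of directed triangles, a standard source of tournaments of large dichromatic number (see \cite{AACL}).

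Section~2 gives the definitions. In Section~3 we introduce the rank, which measures nesting, and show that excluding a cube tree bounds it. In Section~4 we bound dimension in terms of rank, which gives a more general version of Theorem~\ref{T:upper}. Section~5 contains the lower bounds.

\section{Definitions and Cube Tree Obstructions}

All posets are finite. We use standard terminology for treewidth and minors. A \emph{model} of a graph $H$ in $G$ consists of disjoint connected \emph{branch sets} in $G$, one for each vertex of $H$, such that adjacent vertices of $H$ have adjacent branch sets. We regard a saturated chain of $P$ as a path in the cover graph. In a rooted tree, every node is both above and below itself.

A \emph{box} in $P$ is an ordered pair $K=(A,B)$ of subsets of $P$. It \emph{contains} the box $(A',B')$ if $A'\subseteq A$ and $B'\subseteq B$. A \emph{pair of $K$} is an $(a,b)\in A\times B$ with $a\not\leq b$. A \emph{strict cycle} is a sequence of $k\geq2$ pairs $(a_i,b_i)$ such that $a_i\leq b_j$ if and only if $j=i+1$. Indices in cyclic sequences are always read cyclically.

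Let $\dim(K)$ be the least number of colors needed to color the pairs of $K$ with no monochromatic strict cycle. A set of incomparable pairs can be reversed by one linear extension if and only if it contains no strict cycle \cite{TM}. Hence
\[\dim(P)\leq\max\{1,\dim((P,P))\}.\]

Let $\sigma(K)$ be the largest $k$ for which $K$ has pairs $(a_1,b_1),\dots,(a_k,b_k)$ with $a_i\leq b_j$ for all $i\neq j$. When $k\geq3$, these points induce $S_k$. Therefore $\sigma(K)\leq\se(P)+1$.

A \emph{ternary tree} is a rooted tree in which every nonleaf $x$ has three children $x1,x2,x3$, indexed modulo $3$. Let $\tau_n$ be the complete ternary tree of height $n$.

\begin{definition}
For a ternary tree $\tau$, the poset $P_\tau$ has two points $u_x,v_x$ for each node $x$. Its cover relations are
\[u_x<u_{xi},\qquad v_{xi}<v_x,\qquad v_{xi}<u_{x(i+1)}\]
for all nonleaves $x$ and all $i$. Its cover graph is $G_\tau$. The \emph{cube tree} $G_n$ is $G_{\tau_n}$.
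\end{definition}

So the points $u_x$ form a tree growing upward and the points $v_x$ form a tree growing downward. No $u_x$ is less than any $v_y$. We have $v_x<u_y$ exactly when, for some $w$ and $i$, the node $x$ is below $wi$ and $y$ is below $w(i+1)$.

For a nonleaf $x$, let $V_x$ consist of $u_x$, $v_x$, and the six points $u_{xi},v_{xi}$. Adding the three edges $u_{xi}v_{xi}$ turns these six points into a hexagon and $V_x$ into a cube, in which $u_x$ and $v_x$ are antipodal. Triangulate each hexagon and add $u_x,v_x$ to each of its triangles. This gives a tree-decomposition of $G_\tau$ of width at most $4$.

If $y$ is a nonleaf, then $u_yu_{y2}v_{y1}v_y$ is a path. Consequently, if $x$ has depth at most $n-2$ in $\tau_n$, then $V_x$ is the set of branch vertices of a subdivided cube in $G_n$. If $x$ is not the root, there is also a path from $u_x$ to $v_x$ through the parent's part of the graph. Contracting the three paths from $u_{xi}$ to $v_{xi}$ then exhibits a $K_5$-minor. In particular, $G_3$ has one.

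Finally, let $G_n^+$ be $G_n$ with the edge $u_xv_x$ added for each leaf $x$. This graph is connected. We call its two vertices belonging to the root of $\tau_n$ its \emph{terminals}. Negating all child indices and exchanging the letters $u$ and $v$ is an automorphism of $G_n^+$ that swaps the terminals.

\section{Properties of Rings}

Throughout this section, $P$ is an arbitrary poset with cover graph $G$.

\begin{definition}
A \emph{ring} is a cyclic sequence of $k\geq3$ boxes $(A_i,B_i)$, each having a pair, such that for $i\neq j$, $a\in A_i$, and $b\in B_j$, we have $a\leq b$ if and only if $j=i+1$. A box with no pair has \emph{rank} $-1$, and every other box has rank at least $0$. For $r\geq0$, a box has rank at least $r+1$ if it contains a ring of boxes of rank at least $r$.
\end{definition}

Rank is monotone under containment. The \emph{hull} $\conv(K)$ of $K=(A,B)$ is the set of all $x$ with $a\leq x\leq b$ for some $a\in A$ and $b\in B$. A point lying between two points of a hull is in that hull.

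\begin{lemma}\label{L:hulls}
The hulls of the members of a ring are pairwise disjoint, and a chain meets at most two of them. In particular, given a chain and $r\geq0$, every box of rank at least $r+1$ contains a box of rank at least $r$ whose hull avoids the chain.
\end{lemma}

\begin{proof}
If $x\leq y$ with $x$ in the $i$th hull and $y$ in the $j$th, then $j\in\{i,i+1\}$. Since $k\geq3$, taking $x=y$ gives disjointness. If a chain met three hulls, their indices would be $i,i+1,i+2$ in increasing order along the chain. Comparing the first with the last gives a contradiction.
\end{proof}

We say that sets $X$ and $Y$ \emph{frame} the box $K=(A,B)$ if
\begin{itemize}
\item $X$ and $Y$ are connected in $G$ and disjoint from $\conv(K)$;
\item every point of $B$ is above a point of $X$, and every point of $A$ is below a point of $Y$; and
\item there are no $x\in X$ and $y\in Y$ with $x\leq y$.
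\end{itemize}
The \emph{span} of the frame is $X\cup Y\cup\conv((X,B))\cup\conv(K)\cup\conv((A,Y))$.

\begin{lemma}\label{L:frame}
Suppose $X$ and $Y$ frame a box $K$ of rank at least $13n+1$. Then the span contains a model of $G_n^+$ in which the branch sets of the two terminals contain $X$ and $Y$, respectively.
\end{lemma}

\begin{proof}
We use induction on $n$. If $K=(A,B)$ has rank at least $1$, there are $a\in A$ and $b\in B$ with $a\leq b$. Chains from $X$ to $b$, from $a$ to $b$, and from $a$ to $Y$ connect $X$ to $Y$ within the span. This gives the single edge $G_0^+$.

Now suppose $K$ has rank at least $13(n+1)+1$. Take a ring $K_1,\dots,K_k$ in $K$ whose members have rank at least $13n+13$. Independently for each $i$, start at $K_i$ and pass seven times to a uniformly random member of a ring witnessing the current rank. We arrive at a box $L_i$ of rank at least $13n+6$. Let $H_i=\conv(L_i)$. The sets $H_i$ are pairwise disjoint, and by Lemma~\ref{L:hulls} a fixed chain meets $H_i$ with probability at most $(2/3)^7$.

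We make the following choices in a way that depends only on $L_i$. Take a ring $(A'_1,B'_1),\dots,(A'_l,B'_l)$ in $L_i$ with members of rank at least $13n+5$. Let $M_i=(A'_1,B'_1)$, and choose $a_i\in A'_l$ and $b_i\in B'_2$. Then $a_i\not\leq b_i$, the point $a_i$ is below all of $B'_1$, and $b_i$ is above all of $A'_1$. In particular, $a_i,b_i\in H_i$. Let $\alpha_i$ be a saturated chain that avoids $X$, begins at a point covering a point of $X$, and ends at $b_i$. Dually, let $\beta_i$ be a saturated chain that avoids $Y$, begins at $a_i$, and ends at a point covered by a point of $Y$.

Consider the event that $\alpha_{i+1}$ meets $H_i$ or $\beta_i$ meets $H_{i+1}$. It has probability at most $2(2/3)^7<1/(3e)$, and it depends only on $L_i$ and $L_{i+1}$. By the Lov\'asz Local Lemma \cite{AS}, we may fix the choices so that none of these events occurs. Let $\gamma_i$ be a saturated chain from $a_i$ to $b_{i+1}$.

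We have $a_i\leq b_j$ if and only if $j=i+1$. Together with the definitions of a ring and a frame, this gives the following facts.
\begin{enumerate}
\item No $\alpha_i$ meets any $\beta_j$, and all of our chains avoid $X\cup Y$.
\item The chain $\gamma_i$ meets none of the other chains except possibly $\beta_i$ and $\alpha_{i+1}$.
\item The hull $H_i$ meets none of the chains except $\alpha_i$, $\gamma_{i-1}$, $\beta_i$, and $\gamma_i$.
\end{enumerate}
For (3), the ring rules out every other chain apart from $\alpha_{i+1}$ and $\beta_{i-1}$, and these were excluded by our choices.

Let $X_i=(\beta_i\cup\gamma_i)\cap H_i$ and $Y_i=(\alpha_i\cup\gamma_{i-1})\cap H_i$. The set $X_i$ is a union of two chain segments beginning at $a_i$, and $Y_i$ is a union of two segments ending at $b_i$. So both are connected, and no point of $X_i$ is at or below a point of $Y_i$. Four applications of Lemma~\ref{L:hulls} give a box in $M_i$ of rank at least $13n+1$ whose hull avoids the four chains in (3). The sets $X_i$ and $Y_i$ frame this box, and the span lies in $H_i$. By induction, $H_i$ contains a model of $G_n^+$ with terminal branch sets $O_i\supseteq X_i$ and $I_i\supseteq Y_i$. Our chains meet this model only in $X_i\cup Y_i$.

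It remains to join the models. On $\gamma_i$, every point $x\in H_i\cup\beta_i$ is strictly below every point $y\in H_{i+1}\cup\alpha_{i+1}$. Indeed, suppose $y\leq x$. If $x\in H_i$, then $y\in H_i$, and if $y\in H_{i+1}$, then $x\in H_{i+1}$. Both are impossible. Otherwise $y\in\alpha_{i+1}$ and $x\in\beta_i$, which puts a point of $X$ below a point of $Y$. We can therefore split $\gamma_i$ into an initial segment $\gamma_i^-$ containing all points of the first kind and a final segment $\gamma_i^+$ containing all points of the second kind.

Let $\beta_i^-$ be the initial segment of $\beta_i$ ending at its last point $w$ in $H_i\cup\gamma_i$. This segment meets no $\beta_j$ with $j\neq i$. If $w\in H_i$, this follows from (3), since then $\beta_i^-\subseteq H_i$. If $w\in\gamma_i$, an intersection would give $a_j\leq w\leq b_{i+1}$. Dually, let $\alpha_i^+$ be the final segment of $\alpha_i$ beginning at its first point in $H_i\cup\gamma_{i-1}$. It meets no $\alpha_j$ with $j\neq i$.

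Add $\gamma_i^-\cup\beta_i^-$ to $O_i$, and add $\gamma_{i-1}^+\cup\alpha_i^+$ to $I_i$. Add the rest of every $\alpha_i$ to $X$ and the rest of every $\beta_i$ to $Y$. By (1)--(3) and the last two paragraphs, all branch sets remain connected and disjoint, and they lie in the span. There are now edges between $X$ and $I_i$, between $O_i$ and $Y$, and between $O_i$ and $I_{i+1}$. If $k>3$, absorb the models numbered $4,\dots,k$ into $O_3$. Since the terminals of $G_n^+$ are interchangeable, the result is a model of $G_{n+1}^+$.
\end{proof}

\begin{lemma}\label{L:rank}
If $G$ has no $G_n$-minor, then every box in $P$ has rank at most $13n+3$.
\end{lemma}

\begin{proof}
Otherwise there is a ring $(A_1,B_1),\dots,(A_k,B_k)$ with members of rank at least $13n+3$. Choose $a\in A_k$ and $b\in B_2$. Two applications of Lemma~\ref{L:hulls} give a box in $(A_1,B_1)$ of rank at least $13n+1$ whose hull contains neither point. This box is framed by $\{a\}$ and $\{b\}$, so Lemma~\ref{L:frame} applies.
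\end{proof}

\section{Posets with Cover Graphs Excluding a Cube Tree}

In this section the sides $A$ and $B$ of a box are treated as disjoint. A point of $P$ belonging to both gives two \emph{elements}, one on each side.

\begin{definition}
Let $T$ be a rooted binary tree whose leaves are the elements of a box $K$. Two elements below a node $y$ are \emph{equivalent at $y$} if they are on the same side and, for the relation $a\leq b$, they behave identically toward all elements of the other side that are not below $y$. The box has \emph{diversity at most $q$} if $T$ can be chosen with at most $q$ equivalence classes at every node.
\end{definition}

The term follows \cite{BP}. Restricting $T$ shows that diversity does not increase when we pass to a smaller box.

\begin{lemma}\label{L:div}
If the cover graph of $P$ has treewidth at most $t$, then $(P,P)$ has diversity at most $2^{t+2}$.
\end{lemma}

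\begin{proof}
By duplicating bags and pruning, we obtain from a tree-decomposition a rooted binary tree whose leaves are the elements, with each element in the bag of its leaf. Suppose $a\leq b$ and exactly one of these elements is below $y$. Then a saturated chain from $a$ to $b$ meets the bag of $y$. So the class of $a$ at $y$ is determined by the set of points $w$ in that bag with $a\leq w$, and dually for $b$.
\end{proof}

We will use two published results.

\begin{theorem}[Colcombet \cite{Col}; see also \cite{BP}]\label{T:Col}
Let the edges of a rooted tree $T$ be labeled by elements of a finite semigroup $\Lambda$. For a proper ancestor $x$ of $y$, let $\pi(x,y)$ be the product of the labels on the path from $x$ down to $y$. There is a map $\mu\colon V(T)\to\{1,\dots,|\Lambda|\}$ with the following property. Suppose $x,y,x',y'$ lie on one root-to-leaf path and have the same value of $\mu$, and no node between two of them has a larger value. If $x$ and $x'$ are proper ancestors of $y$ and $y'$, respectively, then
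\[\pi(x,y)\pi(x',y')=\pi(x,y).\]
\end{theorem}

\begin{theorem}[Bonamy and Pilipczuk \cite{BP}]\label{T:BP}
For every $k$ there is a polynomial $f$ such that every graph $\Gamma$ of rankwidth at most $k$ satisfies $\chi(\Gamma)\leq f(\omega(\Gamma))$.
\end{theorem}

Until the end of the proof of Lemma~\ref{L:key}, fix a box $K$ of rank $r\geq0$ with $\sigma(K)\leq s$, where $s\geq2$. Fix also a tree $T$ witnessing diversity at most $q$. Number the equivalence classes at each node $y$ using $\{1,\dots,q\}$, and call the number $\lambda_y(e)$ of the class of $e$ its \emph{label at $y$}.

Elements equivalent at $y$ are equivalent at every ancestor of $y$. Each edge of $T$ therefore carries a map from $\{1,\dots,q\}$ to itself, taking labels at the child to labels at the parent. (We define it arbitrarily on unused labels.) Let $\mu$ be given by Theorem~\ref{T:Col} for the semigroup of all such maps under composition.

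If both elements of a pair $z=(a,b)$ are below $y$, the \emph{box of $z$ at $y$} is $K_y(z)=(A',B')$, where $A'$ and $B'$ are the equivalence classes of $a$ and $b$ at $y$. This box grows as $y$ moves toward the root. We call it \emph{heavy} if it has rank $r$ and \emph{light} otherwise. Two nodes are \emph{unrelated} if neither is above the other. If $(A',B')$ and $(A'',B'')$ are boxes at unrelated nodes, then $a\leq b$ holds either for all $(a,b)\in A'\times B''$ or for none.

Let $\Gamma$ have one vertex for each node $y$ and each heavy box at $y$. Join $(A',B')$ and $(A'',B'')$ when their nodes are unrelated, $A'\leq B''$, and $A''\leq B'$.

\begin{lemma}\label{L:gamma}
There is a constant $c_0$, depending only on $q$, such that $\chi(\Gamma)\leq s^{c_0}$.
\end{lemma}

\begin{proof}
Choosing a pair from each box of a clique shows that $\omega(\Gamma)\leq\sigma(K)\leq s$. Now attach the vertices of $\Gamma$ belonging to each node $y$ as leaves along a path inserted just above $y$, and discard the original leaves. Each edge of the resulting tree cuts off either a single vertex or a set of vertices belonging to nodes below some $y$, including all those strictly below $y$. In the second case, adjacency across the cut is determined by a box's two labels at $y$. The cut matrix thus has at most $q^2$ distinct rows. So $\Gamma$ has rankwidth at most $q^2$, and Theorem~\ref{T:BP} applies.
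\end{proof}

Fix such a coloring of $\Gamma$. The next lemma is the main step of the argument.

\begin{lemma}\label{L:key}
There is a constant $C$, depending only on $q$, such that the pairs of $K$ can be colored with at most $s^C$ colors as follows. For every monochromatic strict cycle, there is a node at which all of its pairs have the same light box.
\end{lemma}

\begin{proof}
A \emph{piece} is a subtree $S$ of $T$ with more than one node in which every nonleaf retains both children. It has \emph{level} $h$ if $\mu\leq h$ on all its nodes other than its root and its leaves. Thus $T$ has level $q^q$, and a piece of level $0$ is a node with its two children.

An \emph{$S$-cycle} is a cyclic sequence of pairs $z_i=(a_i,b_i)$ such that
\begin{itemize}
\item all its elements are below the root of $S$, but not all are below one leaf of $S$;
\item $a_i\leq b_j$ only if $j=i+1$; and
\item for every $i$, either $a_i\leq b_{i+1}$, or $a_i$ and $b_{i+1}$ are below the same leaf of $S$.
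\end{itemize}
An $S$-cycle has at least two pairs, and every strict cycle is a $T$-cycle.

We prove the following by induction on $h$. \emph{For each piece $S$ of level $h$, the pairs below the root of $S$ can be colored with $N_h$ colors so that the pairs of any monochromatic $S$-cycle have the same light box at some nonleaf of $S$.} Here
\[N_0=4q^2\qquad\text{and}\qquad N_h=8(q+1)^6s^{c_0+1}(N_{h-1}+1)^3.\]
Since $s\geq2$, the case $h=q^q$ proves the lemma.

For $h=0$, color $(a,b)$ by recording which child each element is below and its label there. In a monochromatic $S$-cycle, all the $a_i$ would be below one child and all the $b_i$ below the other. Then $a_1\leq b_2$ would imply $a_1\leq b_1$. So there is no such cycle.

Now let $h\geq1$. Mark the root of $S$ and all nonleaves of $S$ with $\mu=h$. Each marked node $W$ is the root of a piece $F_W$ of level $h-1$, which extends down to the next marked nodes or to leaves of $S$. List the marked ancestors of an element $e$ from the top as $W_0(e),W_1(e),\dots$, and say that $W_j(e)$ has \emph{depth} $j$. For $j<0$, let $W_j(e)$ be the root $W_0$. Let $d(e,e')$ be the largest depth of a common marked ancestor of $e$ and $e'$. For a pair $z=(a,b)$, put $\ell(z)=d(a,b)$, and write $W_j(z)=W_j(a)$ when $j\leq\ell(z)$.

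The color of $z=(a,b)$ first records the labels of $a$ and $b$ at $W_0$. If its box at $W_0$ is light, we record nothing more. Otherwise let $\delta=\delta(z)$ be the largest $j\leq\ell(z)$ for which the box of $z$ at $W_j(z)$ is heavy. We also record the following, using a blank for anything undefined:
\begin{enumerate}
\item[(i)] the labels of $a$ at $W_1(a)$ and of $b$ at $W_1(b)$;
\item[(ii)] $\delta$ modulo $7$;
\item[(iii)] the labels of $a$ and $b$ at $W_{\delta-1}(z)$;
\item[(iv)] the value of $\sigma$ on the box of $z$ at $W_{\delta-3}(z)$;
\item[(v)] the color in $\Gamma$ of the box of $z$ at $W_\delta(z)$; and
\item[(vi)] the inductive colors of $z$ in the pieces rooted at $W_{\delta-1}(z)$, $W_\delta(z)$, and $W_{\delta+1}(z)$.
\end{enumerate}
This uses at most $N_h$ colors.

Consider a monochromatic $S$-cycle $z_1,\dots,z_k$. Its pairs have the same box at $W_0$, so we may assume that this box is heavy. For elements $e,e'$ of the cycle on the same side, we have
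\begin{equation}\label{E:twin}
\text{if $d(e,e')\geq j+1$, then $e$ and $e'$ have the same label at $W_j(e)$.}
\end{equation}
For $j\leq0$ this was recorded. For $j\geq1$, let $f=\pi(W_j(e),W_{j+1}(e))$ and $g=\pi(W_1(e),W_{j+1}(e))$. Theorem~\ref{T:Col} gives $fg=f$. Hence the label of either element at $W_j(e)$ is the image under $f$ of its label at $W_1(e)$, and (i) proves \eqref{E:twin}.

Call $(a_i,b_{i+1})$ a \emph{link} of depth $d_i=d(a_i,b_{i+1})$. The links of $z_i$ are those of depths $d_{i-1}$ and $d_i$. Elements below one leaf of $S$ have the same marked ancestors. So if $d_i<\ell(z_i)$ or $d_i<\ell(z_{i+1})$, then $a_i\leq b_{i+1}$.

\begin{claim}\label{C:slow}
If $d_{i-1}\leq\ell(z_i)-2$, then no $b_j$ with $j\neq i$ is below $W_{d_{i-1}+2}(z_i)$, and hence $d_i\leq d_{i-1}+1$. Dually, if $d_i\leq\ell(z_i)-2$, then $d_{i-1}\leq d_i+1$.
\end{claim}

\begin{proof}
By \eqref{E:twin}, such a $b_j$ would be equivalent to $b_i$ at $W_{d_{i-1}+1}(z_i)$. The element $a_{i-1}$ is not below that node, and $a_{i-1}\leq b_i$. Thus $a_{i-1}\leq b_j$, a contradiction. Taking $j=i+1$ gives the inequality.
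\end{proof}

Call $z_i$ \emph{lonely} if both of its links have depth at most $\delta(z_i)-2$.

\begin{claim}\label{C:lonely}
Some pair of the cycle is not lonely.
\end{claim}

\begin{proof}
Otherwise $a_i\leq b_{i+1}$ for all $i$, so the cycle is strict. By Claim~\ref{C:slow}, the nodes $W_{\delta(z_i)}(z_i)$ are pairwise unrelated. Consider the heavy boxes of the $z_i$ at these nodes. If $k=2$, they are adjacent in $\Gamma$, contrary to (v). If $k\geq3$, they form a ring, and $K$ has rank at least $r+1$.
\end{proof}

Among the pairs that are not lonely, choose $w$ with $D=\delta(w)$ minimum. Let $W=W_{D-1}(w)$. By \eqref{E:twin}, a pair $z$ of the cycle with both elements below $W$ has the same heavy box as $w$ at $W_{D-2}(w)$. So $\delta(z)\geq D-2$. By (ii), either $\delta(z)=D$ or $\delta(z)\geq D+7$. We call $z$ \emph{near} in the first case and \emph{deep} in the second.

\begin{claim}\label{C:deep}
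If $z_i$ is deep, then $\min\{d_{i-1},d_i\}$ is at most $D-3$ or at least $D+3$.
\end{claim}

\begin{proof}
Suppose not. By Claim~\ref{C:slow}, both links have depth between $D-2$ and $D+3$. Let $(A',B')$ be the box of $z_i$ at $W_{\delta(z_i)-3}(z_i)$. This node has depth at least $D+4$, so neither $a_{i-1}$ nor $b_{i+1}$ is below it. Consequently $a_{i-1}\leq B'$ and $A'\leq b_{i+1}$, while $a_{i-1}\not\leq b_{i+1}$.

The elements $a_{i-1},a_i,b_i,b_{i+1}$ are all below $W_{D-2}(w)$. By \eqref{E:twin}, the box of $w$ at $W_{D-3}(w)$ contains both $(A',B')$ and the pair $(a_{i-1},b_{i+1})$. That pair extends every family counted by $\sigma((A',B'))$. So $w$ and $z_i$ recorded different values in (iv).
\end{proof}

\begin{claim}\label{C:inside}
Every element of the cycle is below $W$.
\end{claim}

\begin{proof}
Suppose not, so that $D\geq2$. In the cyclic list $b_1,a_1,b_2,a_2,\dots$, take the maximal run of consecutive elements below $W$ that includes $w$. Suppose the run includes just one element of a pair $z$. Then $\delta(z)\leq\ell(z)<D-1$, while $z$ has a link within the run, of depth at least $D-1$. So $z$ is not lonely, contrary to the choice of $w$. The run therefore consists of whole pairs $z_i,\dots,z_j$, and $d_{i-1},d_j\leq D-2$.

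If $z_i$ were deep, Claims~\ref{C:slow} and~\ref{C:deep} would give $d_i\leq D-2$. The run would then be $z_i$ alone, although it includes the near pair $w$. So $z_i$ is near, and by (iii) it has the same labels as $w$ at $W$. Since $a_{i-1}\leq b_i$ and $a_{i-1}$ is not below $W$, the element $a_{i-1}$ is also at most the second element of $w$. Hence $z_i=w$. Dually $z_j=w$. But now $w$ is lonely, a contradiction.
\end{proof}

Every pair is now near or deep, and every link has depth at least $D-1$. By Claim~\ref{C:deep}, both links of each deep pair have depth at least $D+3$. Let $m\geq D-1$ be the largest depth of a marked node above the whole cycle. If $m\geq D+2$, then by \eqref{E:twin} all pairs have the same box as $w$ at $W_{D+1}(w)$. This box is light, and we are done.

Otherwise $m\in\{D-1,D,D+1\}$. Let $F$ be the piece of level $h-1$ rooted at $W_m(w)$. Consider a maximal block of consecutive deep pairs, together with the element $a'$ just before it and the element $b'$ just after it. All these elements lie below one marked node of depth $D+3$, and hence below one leaf of $F$.

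It follows that deleting the deep pairs leaves an $F$-cycle. Indeed, the near pairs cannot all be below one leaf of $F$. If they were, the whole cycle would be too, and that leaf is either a leaf of $S$ or a marked node of depth $m+1$. By (vi), this $F$-cycle is monochromatic in the coloring for $F$. So its pairs have the same light box at some nonleaf $y$ of $F$.

Finally, let $(a,b)$ be a deep pair, and let $a'$ and $b'$ be the ends of its block as above. By \eqref{E:twin}, $a$ is equivalent to $a'$ and $b$ is equivalent to $b'$ at $W_{D+2}(a')$. This node is below $y$. Thus the deep pairs have the same light box at $y$ as the near pairs, and the induction is complete.
\end{proof}

We can now prove the general form of our upper bound, which makes no reference to the cover graph.

\begin{theorem}\label{T:full}
For every $q$ there is a constant $C$ with the following property. If $s\geq2$ and $K$ is a box of rank $r$ and diversity at most $q$ with $\sigma(K)\leq s$, then
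\[\dim(K)\leq s^{C(r+1)}.\]
\end{theorem}

\begin{proof}
Take $C$ from Lemma~\ref{L:key} and use induction on $r$. There is nothing to prove for $r=-1$. Let $r\geq0$, and color the pairs as in that lemma. Every light box has rank less than $r$, so we may fix a coloring of it with at most $s^{Cr}$ colors and no monochromatic strict cycle. If a pair $z$ has a light box at some node, take the highest such node and give $z$ its color in that box as a second coordinate. Give all other pairs an arbitrary second coordinate.

In a strict cycle that is monochromatic in the first coordinate, all pairs have the same light box at some node. They then have the same boxes at all higher nodes, and so they have the same highest light box. The second coordinate is therefore not constant on the cycle.
\end{proof}

Theorem~\ref{T:upper} follows by applying Theorem~\ref{T:full} to $(P,P)$ with $s=\se(P)+1$. The diversity is at most $2^{t+2}$ by Lemma~\ref{L:div}, and the rank is at most $13n+3$ by Lemma~\ref{L:rank}.

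\section{Standard Examples and Cube Trees}

It remains to prove Theorem~\ref{T:lower}. Its first part, together with Theorem~\ref{T:upper}, gives Theorem~\ref{T:char}. For a ternary tree $\tau$, let $w(\tau)$ be the sum of $2^{-\operatorname{depth}(x)}$ over the leaves $x$ of $\tau$.

\begin{lemma}\label{L:ex}
If $\tau$ has height at most $m$, then $\dim(P_\tau)\geq w(\tau)$ and $\se(P_\tau)\leq m+3$.
\end{lemma}

\begin{proof}
Fix a realizer. Say that one of its extensions \emph{reverses} a leaf $y$ if it puts $u_y$ below $v_y$. Let $n_x$ be the number of extensions that reverse some leaf below $x$. Then $n_y\geq1$ for every leaf $y$. No extension reverses leaves $y_1,y_2,y_3$ below $x1,x2,x3$, respectively, since it would have
\[u_{y_1}<v_{y_1}<u_{y_2}<v_{y_2}<u_{y_3}<v_{y_3}<u_{y_1}.\]
Hence $n_x\geq(n_{x1}+n_{x2}+n_{x3})/2$, and the first inequality follows.

Let $A_x$ and $B_x$ consist of the points $v_y$ and $u_y$, respectively, with $y$ below $x$. We show by induction that $\sigma((A_x,B_x))\leq h+2$, where $h$ is the height of the subtree at $x$. This is clear for $h=0$. For $h\geq1$, consider a family of at least four pairs as in the definition of $\sigma$. It uses neither $u_x$ nor $v_x$. Give a pair the type $(i,j)$ if it lies in $A_{xi}\times B_{xj}$. The only possible types are $(i,i)$ and $(i,i-1)$.

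A point of $A_{xi}$ can be below a point of $B_{xj}$ only if $j\in\{i,i+1\}$. So each type $(i,i-1)$ occurs at most once, and some pair has a type $(i,i)$. The same condition forces every other pair to have type $(i,i)$ or $(i-1,i+1)$. Thus all but at most one of the pairs lie in $(A_{xi},B_{xi})$, which completes the induction.

Now take a copy of $S_k$ with $k\geq3$, with minimal points $a_i$ and maximal points $b_i$. Incomparable $u$-points have no common upper bound, so at most one $a_i$ is a $u$-point. Dually, at most one $b_j$ is a $v$-point. If both occur, then $i=j$, since no $u$-point is below a $v$-point. Deleting one pair therefore leaves a family in $(A_x,B_x)$, where $x$ is the root. Hence $k\leq m+3$.
\end{proof}

Since $w(\tau_n)=(3/2)^n$, this proves Theorem~\ref{T:lower}(1). For the second part we use unbalanced trees. Say that $\tau$ \emph{holds} $\tau_h$ if the nodes of $\tau_h$ can be mapped into $\tau$ so that the three children of each nonleaf are sent below three different children of its image.

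\begin{lemma}\label{L:holds}
If $n\geq4$ and $G_\tau$ has a $G_n$-minor, then $\tau$ holds $\tau_{n-3}$.
\end{lemma}

\begin{proof}
Fix a model of $G_n$. The sets $V_y$, for $y$ a nonleaf of $\tau$, form a tree-decomposition of $G_\tau$. Its bags have eight vertices, and adjacent bags share two. An edge $e$ of this decomposition gives a separation $(X,Y)$ of $G_n$, where $X$ and $Y$ consist of the vertices whose branch sets meet a bag on the respective side of $e$. The branch set of each vertex in $X\cap Y$ contains one of the two vertices shared across $e$. So $|X\cap Y|\leq2$.

Let $x$ be a node of $\tau_n$ of depth at most $n-2$. The set $V_x$ is the set of branch vertices of a subdivided cube in $G_n$, and the cube is $3$-connected. So $V_x$ lies in exactly one of $X$ and $Y$. Direct $e$ toward that side, and let $\varphi(x)$ be a node with no outgoing edge. The branch sets of all eight vertices of $V_x$ meet the bag at $\varphi(x)$. As that bag has only eight vertices, $\varphi$ is injective.

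Let $x'$ be a neighbor of $x$, also of depth at most $n-2$, and let $e$ be the first edge on the path from $\varphi(x)$ to $\varphi(x')$. The separation given by $e$ has $V_x$ on one side and $V_{x'}$ on the other. Hence the two vertices shared across $e$ lie in the branch sets of the two vertices of $V_x\cap V_{x'}$. Different neighbors of $x$ share disjoint pairs with $V_x$. They are therefore sent to different components of $\tau-\varphi(x)$.

In particular, some child $x$ of the root of $\tau_n$ is sent below the image of the root. The parent of $x$ occupies the upward direction at $\varphi(x)$, so the children of $x$ are sent below different children of $\varphi(x)$. Repeating this argument down to depth $n-2$ shows that $\tau$ holds $\tau_{n-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lower}(2)]
Let $\tau(r,m)$ be a single node if $r=0$ or $m=0$. Otherwise, let it be a root whose three subtrees are two copies of $\tau(r,m-1)$ and one copy of $\tau(r-1,m-1)$. This tree has height at most $m$, and induction on $m$ shows that it does not hold $\tau_{r+1}$. Moreover,
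\[w(\tau(r,m))=w(\tau(r,m-1))+\tfrac12w(\tau(r-1,m-1))\]
for $r,m\geq1$, which gives
\[w(\tau(r,m))=\sum_{j=0}^r2^{-j}\binom mj.\]
Take $r=n-4$ and $m=s-3$, and apply Lemmas~\ref{L:ex} and~\ref{L:holds}.
\end{proof}

We close with the case of unbounded treewidth, which we do not settle. It is conjectured in \cite{PD1} that the $K_t$-minor-free graphs are dim-bounded for every $t$. Cube trees have no $K_6$-minor, so for $t\geq6$ such a bound would have to be at least exponential. Lemma~\ref{L:rank} needs no assumption on treewidth, and planar graphs, which omit $G_3$, are polynomially dim-bounded by \cite{PD1}. This suggests the following.

\begin{question}
Is every minor-closed class that omits a cube tree polynomially dim-bounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{AACL} P.~Aboulker, G.~Aubian, P.~Charbit, and R.~Lopes, Clique number of tournaments, arXiv:2310.04265.

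\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BKY} C.~Bir\'o, M.~T. Keller, and S.~J. Young, Posets with cover graph of pathwidth two have bounded dimension, \emph{Order} 33 (2016); arXiv:1308.4877.

\bibitem{PD1} H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter, Planarity and dimension I, arXiv:2510.18603.

\bibitem{PD2} H.~S. Blake, J.~Hodor, P.~Micek, M.~T. Seweryn, and W.~T. Trotter, Planarity and dimension II, arXiv:2607.09294.

\bibitem{BP} M.~Bonamy and M.~Pilipczuk, Graphs of bounded cliquewidth are polynomially $\chi$-bounded, \emph{Advances in Combinatorics} 2020:8.

\bibitem{CPST} M.~Chudnovsky, I.~Penev, A.~Scott, and N.~Trotignon, Substitution and $\chi$-boundedness, \emph{J. Combin. Theory Ser. B} 103 (2013).

\bibitem{Col} T.~Colcombet, A combinatorial theorem for trees, \emph{Proc. ICALP 2007}, Lecture Notes in Comput. Sci. 4596.

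\bibitem{JMPW} G.~Joret, P.~Micek, M.~Pilipczuk, and B.~Walczak, Cliquewidth and dimension, arXiv:2308.11950.

\bibitem{JMTWW} G.~Joret, P.~Micek, W.~T. Trotter, R.~Wang, and V.~Wiechert, On the dimension of posets with cover graphs of treewidth $2$, \emph{Order} 34 (2017); arXiv:1406.3397.

\bibitem{Kelly} D.~Kelly, On the dimension of partially ordered sets, \emph{Discrete Math.} 35 (1981).

\bibitem{TM} W.~T. Trotter and J.~I. Moore, The dimension of planar posets, \emph{J. Combin. Theory Ser. B} 22 (1977).

\end{thebibliography}

\end{document}
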